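# Brownian motion penalized by an arbitrary self-interaction: existence and classification of the limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We penalize one-dimensional Brownian motion by $\exp(-\int f(L_t^y)\,dy)$, where $L_t$ is its family of local times and $f$ is any locally bounded Borel function whose negative part grows at most linearly. A hard upper bound on the local times is also allowed. We prove that the penalized measures always converge as $t\to\infty$. An integral test decides whether the limit is Wiener measure or an explicit transient law, and a second test decides whether it is ballistic. No convexity, monotonicity or spectral gap is assumed, and critical points are included.

## Introduction

Let $\mathbf W$ be Wiener measure on $\mathcal C(\mathbf R_+,\mathbf R)$, with canonical process $X$, filtration $(\mathcal F_s)$ and local times $L_t^y$. Given weights $\Gamma_t$, the penalization problem asks for the limit of $\Gamma_t\cdot\mathbf W/\mathbf W[\Gamma_t]$ as $t\to\infty$. Roynette, Vallois and Yor [13] solved it for many particular weights. Najnudel [10] proved a general theorem for $\Gamma_t=F(L_t)$, when $F$ is well approximated by functionals of the local times on compact sets; see also [12].

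As noted at the end of [10], this leaves out weights through which the path interacts with itself everywhere, such as Edwards' model or a bound on the local times. Both belong to the standard family of polymer weights
$$\Gamma_t=\exp\Big(-\int_{\mathbf R} f(L_t^y)\,dy\Big).$$

The members of this family have been studied separately.

- For $f(l)=\beta l^2$, the endpoint satisfies a law of large numbers [16] and a central limit theorem [4]. The limit measure was constructed by Najnudel [11].
- For bounded local times, ballistic limits were obtained by Benjamini and Berestycki [1] along hitting times, and by Mottram [9] along deterministic times.
- For $f=\mathbf 1_{l>0}$, the path contracts, and its scaling limit was found by Schmock [14].
- Interactions of mixed sign can produce a phase transition, as shown in [3] for a lattice model.

We prove that the limit exists for every $f$ satisfying a linear lower bound, and we identify it.

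The Ray–Knight theorems reduce the problem to a radial Schrödinger operator in the plane. For Edwards' model this reduction is in [4] and [11], and our formula for the transient limit extends the one in [11]. Those proofs use the discreteness of the spectrum. For general $f$ there need be no gap and no ground state, and the heat kernel need not vary regularly. Our main tools are estimates that do not use any of these properties.

Section 1 states the Theorem. Section 2 represents the local times by a diffusion, and Section 3 gives estimates on this diffusion. Sections 4 and 5 treat the two cases of the integral test, and Section 6 completes the proof. Section 7 applies the Theorem to four examples:

1. repulsive interactions, which are ballistic;
2. attractive interactions, whose limit is $\mathbf W$;
3. a phase transition with positive speed at the critical point;
4. a family with an intermediate phase, transient but not ballistic.

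The proofs in Section 3 can be postponed on a first reading.

## 1. Notations and statement of the main theorem

Local times are occupation densities, and $T_a$ denotes the hitting time of $a$. Constants may depend on $f$.

As in [10], $Y_{l,+}$ is a process indexed by $\mathbf R$ and equal to $l$ at $0$. It is a squared Bessel process BESQ(2) to the right of $0$, and an independent BESQ(0) to the left. The process $Y_{l,x}$ is defined in the same way, with dimension $2$ between $0$ and $x$ and dimension $0$ elsewhere.

**Definition 1** (admissible interactions). *A Borel function $f:\mathbf R_+\to(-\infty,\infty]$ with $f(0)=0$ is admissible if $f(l)\ge -C(1+l)$ and if, for some $b\in(0,\infty]$, $f$ is bounded on compact subsets of $[0,b)$ and infinite on $[b,\infty)$.*

For such $f$, the quantity $Z_t=\mathbf W[\Gamma_t]$ is positive and finite. We put $\mathbf W_t^f=Z_t^{-1}\Gamma_t\cdot\mathbf W$.

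For Lipschitz $g$ with compact support in $[0,b)$, let
$$\mathcal E(g)=\int_0^b(2lg'^2+fg^2)\,dl .$$
This is the form of $-2\Delta+V$ on radial functions in the plane, where $V(l)=f(l)/l$. Since $\int g^2=-2\int lgg'$, there is $C_0\ge1$ such that
$$\mathcal E(g)\ge\int lg'^2-C_0\int lg^2. \tag{1}$$
Hence $\rho=\inf\mathcal E(g)/\int lg^2$ is finite. Since $\int L_t^y\,dy=t$, replacing $f(l)$ by $f(l)-\rho l$ does not change $\mathbf W_t^f$. **We make this replacement, so that $\rho=0$ from now on.**

**Definition 2** (the integral tests). *Let $u$ and $w$ be the solutions on $[0,b)$ of*
$$2(lu')'=fu,\quad u(0)=1,\qquad\qquad 2lw''=fw,\quad w(0)=0,\ w'(0)=1,$$
*and let $v(l)=w(l)\int_l^bw^{-2}$. We set*
$$\mathcal J=\int_0^b\frac{l\,u(l)}{w(l)}\,dl,\qquad N=\int_0^buv\,dl,\qquad \theta=\frac{\int_0^bu^2\,dl}{\int_0^blu^2\,dl},$$
*with $\theta=0$ if $\int lu^2=\infty$.*

The functions $u$ and $w$ are positive on $(0,b)$; see Section 2. We extend $u$ by zero on $[b,\infty)$.

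**Definition 3** (the limit weights). *Suppose $\mathcal J<\infty$. For a continuous $\ell:\mathbf R\to\mathbf R_+$ with compact support, choose $c\ge0$ such that $\ell=0$ on $[c,\infty)$, and set*
$$I_+(\ell)=\int_0^bdl\;\mathbf E\Big[\exp\Big(-\int_{-\infty}^cf(\ell^y+Y_{l,+}^y)\,dy\Big)\,u(Y_{l,+}^c)\Big].$$
*Let $I_-(\ell)=I_+(y\mapsto\ell^{-y})$.*

We show in Section 4 that the choice of $c$ is irrelevant.

**Theorem.** *For every admissible $f$, the measures $\mathbf W_t^f$ converge weakly as $t\to\infty$ to a probability measure $\mathbf W_\infty^f$.*

*1) If $\mathcal J=\infty$, then $\mathbf W_\infty^f=\mathbf W$. If in addition*
$$f(l+l')\ge f(l)-C(1+l')\quad\text{for all }l,l'\ge0, \tag{2}$$
*then $\mathbf W_t^f(\Lambda)\to\mathbf W(\Lambda)$ for all $s$ and all $\Lambda\in\mathcal F_s$.*

*2) If $\mathcal J<\infty$, then $N<\infty$ and the convergence holds in total variation on each $\mathcal F_s$. The density of $\mathbf W^f_\infty$ with respect to $\mathbf W$ on $\mathcal F_s$ is*
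$$M_s=\frac{I_+(L_s^{X_s+\cdot})+I_-(L_s^{X_s+\cdot})}{2N}.$$
*Under $\mathbf W_\infty^f$, the path tends to $+\infty$ or to $-\infty$, each with probability $1/2$.*

*3) If $\int lu^2<\infty$, then $\mathcal J<\infty$ and $|X_s|/s\to\theta>0$, $\mathbf W^f_\infty$-almost surely. Otherwise $\liminf|X_s|/s=0$, $\mathbf W^f_\infty$-almost surely.*

**Remark 1.** Condition (2) holds whenever $f$ is the sum of a nondecreasing function, a Lipschitz function and a bounded function.

## 2. A representation of the local times

We use two known results. The first is due to Biane and Yor [2] and Leuridan [8]; see also [10, Section 2]. For measurable $F\ge0$,
$$\int_0^\infty\mathbf W[F(L_t,X_t)]\,dt=\int_{\mathbf R}dx\int_0^\infty dl\;\mathbf E[F(Y_{l,x},x)]. \tag{3}$$

The second is due to Warren and Yor [15]. Let $Y,Y'$ be independent BESQ($\delta$) and BESQ($\delta'$) processes, not both starting from $0$. Until their sum vanishes,
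$$\frac{Y^y}{Y^y+Y'^y}=\zeta\Big(\int_0^y\frac{dz}{Y^z+Y'^z}\Big). \tag{4}$$
Here $\zeta$ is independent of $Y+Y'$. It is the Jacobi$(\delta,\delta')$ diffusion, with generator $2x(1-x)\partial^2+(\delta-(\delta+\delta')x)\partial$.

### The diffusion

We refer to [5] for the general theory of linear diffusions. Let $(R,\mathbf P_x)$ be the minimal diffusion on $[0,b)$ with generator $\frac d{dm}\frac d{dr}$, where
$$m(dl)=lu^2\,dl,\qquad r(dl)=\frac{dl}{2lu^2}.$$
The point $0$ is an entrance boundary. By Cauchy–Schwarz,
$$m[x,y]\;r[x,y]\ge (y-x)^2/2. \tag{5}$$
Put $\kappa(l)=1/(2l^2)$. Multiplication by $u$ conjugates the generator to $2\partial^2+\frac2l\partial-V$. Multiplication by $\sqrt l\,u$ conjugates it to $2\partial^2+\kappa-V$.

Let $q_t(x,y)$ be the symmetric transition density of $R$ with respect to $m$. Let $h_{x,y}$ be the possibly defective law of $T_y$ under $\mathbf P_x$, identified with its density, and let $h_y=h_{0,y}$. We write $q^\circ$ and $h^\circ_{x,y}$ for the same objects when $R$ is killed at rate $\kappa$. The symbol $*$ denotes convolution in time, and a hat denotes the Laplace transform in time.

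The bottom of the spectrum is $0$, with corresponding solution $1$. The eigenfunction expansion of $q$ therefore gives
$$q_{t-s}(x,y)/q_t(0,0)\longrightarrow1\qquad(t\to\infty), \tag{6}$$
uniformly for bounded $s$ and for $x,y$ in compact subsets of $[0,b)$. It also shows that $q_t(y,y)$ is a mixture of the functions $e^{-\lambda t}$, $\lambda\ge0$.

Let $\lambda_n(y)$ be the eigenvalues of $\mathcal E$ in $L^2([0,y],l\,dl)$, with a Dirichlet condition at $y<b$. Let $\lambda_n^\circ(y)$ be the Dirichlet eigenvalues of $-2\partial^2+V$ on $(0,y)$. By the min-max principle, both decrease in $y$, and
$$0<\lambda_n(y)\le\lambda_n^\circ(y),\qquad \lambda_1(b-)=0 .$$
In particular $u$ and $w$ have no zero in $(0,b)$.

Let $u_z,w_z,v_z$ be the functions of Definition 2 for $f(l)+zl$, and put $\varphi_z=u_z/u$. Hadamard's factorization gives, as in [7],
$$\varphi_z(y)=\prod_n\Big(1+\frac z{\lambda_n(y)}\Big),\qquad \frac{w_z(y)}{w(y)}=\prod_n\Big(1+\frac z{\lambda^\circ_n(y)}\Big). \tag{7}$$
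Moreover $\hat h_{x,y}(z)=\varphi_z(x)/\varphi_z(y)$ for $x\le y$.

Define nonnegative functions of time $h_l^\circ$ and $k_l$ by
$$\hat h_l^\circ(z)=\frac{2\sqrt l\,u(l)}{w_z(l)},\qquad \hat k_l(z)=\frac{v_z(l)}{\sqrt l\,u(l)},$$
and call their total masses $p(l)$ and $k(l)$. The Green function of $2\partial^2-V-z$ is $w_z(y)v_z(l)/2$ for $y\le l$. Hence, for $y\le l$,
$$h_l^\circ=h^\circ_y*h^\circ_{y,l},\qquad k_l=h_y^\circ*q^\circ(y,l),\qquad \int_0^\infty q^\circ_t(y,l)\,dt=\frac{k(l)}{p(y)}. \tag{8}$$
These quantities are finite because the killed diffusion is transient. The functions $1/p$ and $k$ are its increasing and decreasing harmonic functions, with Wronskian $1$ relative to $r$.

Note that $\mathcal J=\frac12\int\sqrt l\,p(l)\,dl$, and that the measure
$$\nu(dl,ds)=l^{-1/2}k_l(s)\,m(dl)\,ds$$
has total mass $N$.

### The time change

Parametrize the local times by their area: put $R_s=L_t^y$ when $s=\int_{-\infty}^yL_t^z\,dz\in[0,t]$. Let $\sigma$ and $\sigma'$ be the values of $s$ corresponding to $y=0$ and $y=X_t$. Then
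$$dy=\frac{ds}{R_s},\qquad \kappa(R_s)\,ds=\frac{dy}{2L_t^y},\qquad \Gamma_t=\exp\Big(-\int_0^tV(R_s)\,ds\Big).$$
Let $\mathbf n_a$ be the Itô measure of excursions above $a$ for the Brownian motion with generator $2\partial^2$, normalized by its occupation density at $a$.

**Proposition 2.** *1) There is a disintegration $\int\mathbf e_t\,dt$, by duration, of a constant multiple of $\mathbf n_0$, such that for every $t$ the law of $(R,\sigma,\sigma')$ under $\mathbf W$ is*
$$\mathbf e_t(dR)\,(R_\sigma R_{\sigma'})^{-1/2}\exp\Big|\int_\sigma^{\sigma'}\kappa(R_s)\,ds\Big|\;d\sigma\,d\sigma'. \tag{9}$$

*2) Under $\mathbf 1_{X_t>0}\Gamma_t\cdot\mathbf W$, the law of $(R_\sigma,\sigma,R_{\sigma'},t-\sigma')$ is*
$$\nu(dl,ds)\,\nu(dl',ds')\,q_{t-s-s'}(l,l'). \tag{10}$$
*Given these variables, the three pieces of $R$ are independent, and the middle one is a bridge of the diffusion $(R,\mathbf P_x)$.*

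**Proof.** Apply the time change to (3), with $x>0$. The two BESQ(0) pieces become Brownian motions with generator $2\partial^2$, stopped at $0$. The middle piece becomes the diffusion with generator $2\partial^2+\frac2l\partial$. If $\tau$ is its duration, then $dx=d\tau/R_{\sigma'}$.

Disintegrating by the total duration describes the law for almost every $t$, and Brownian scaling extends the description to every $t$.

With respect to Brownian motion killed at $0$, the middle piece has density $(R_{\sigma'}/R_\sigma)^{1/2}\exp\int_\sigma^{\sigma'}\kappa$. The Markovian description of $\mathbf n_0$ now gives (9), and the case $x<0$ is symmetric.

After weighting by $\Gamma_t$, an outer piece starting from $l$ has duration density $\sqrt l\,u(l)k_l$, by the Feynman–Kac formula. The middle piece has kernel $u(l)u(l')q_\tau(l,l')$ with respect to $l'dl'$. This gives (10). $\square$

The next lemma interprets the integral test. Sums over $y$ run over the powers $2^j<b$, $j\in\mathbf Z$, and we put
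$$\bar p(y)=p(y)+y^{-2}k(y)\,m[0,y].$$

**Lemma 2.** *1) $\mathcal J<\infty$ if and only if $N<\infty$ and $p(b-)=0$. In that case $\sum_yy^{3/2}\bar p(y)<\infty$. Moreover, almost surely, $R$ has infinite lifetime and $\int_0^\infty\kappa(R_s)\,ds=\int_0^\infty ds/R_s=\infty$.*

*2) If $m$ is finite, then $\mathcal J<\infty$.*

*3) If $\mathcal J=\infty$, then $b=\infty$ and $\lambda_1^\circ(y)\to0$ as $y\to\infty$.*

**Proof.** Note first that $p(b-)/p(x)=\mathbf E_x\exp(-\int\kappa(R))$, where the integral runs over the lifetime.

If $b<\infty$, the resolvent of $\mathcal E$ is compact, so $u$ is its ground state, $m$ is finite and $R$ is recurrent. If $b=\infty$ and $m$ is finite, $R$ is recurrent by (5). In both cases $p(b-)=0$, and $N<\infty$ because $k$ decreases. Thus 2) follows from 1).

Suppose $\mathcal J<\infty$. Then $\sum y^{3/2}p(y)<\infty$ and $p(b-)=0$. By (8), $\int_y^b\kappa k\,dm\le p(y)$, so $N\le C\sum y^{3/2}p(y)$. Also
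$$\sum_yy^{-1/2}k(y)m[0,y]\le\sum_yy^{-1/2}\int_0^yk\,dm\le CN.$$
Since $p(b-)=0$, we have $\int\kappa(R)=\infty$ almost surely. The other assertions about $R$ follow, because $R$ is either recurrent or tends to infinity.

Conversely, suppose $N<\infty$ and $p(b-)=0$. We may assume $b=\infty$, since otherwise $\sqrt l\,p(l)$ is bounded. Let $j=-dk/dr$. The Wronskian identity gives $j\le p$, so $j(y)=\int_y^\infty\kappa k\,dm$.

Write $r_y=r[y,2y]$. By (5), $j(y)\ge k(2y)/(16r_y)$. Hence
$$k(y)\le k(2y)+r_yj(y)\le17r_yj(y).$$
The function $l\mapsto k(y)/p(l)-k(l)/p(y)$ vanishes at $y$. In the scale $r$, it has slope $1$ there and is convex on $[y,\infty)$. Therefore $k(y)/p(2y)\ge r_y$, and $p(2y)\le17j(y)$. Integrating against $\sqrt y\,dy$ gives $\mathcal J\le CN$.

For 3), we have just seen that $b=\infty$. If $\inf_y\lambda_1^\circ(y)>0$, then, since $\kappa\to0$, we have $\mathcal E(g)\ge c\int lg^2$ for $g$ supported far enough from $0$. So $0$ is not in the essential spectrum and is an eigenvalue. Then $m$ is finite, which contradicts 2). $\square$

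## 3. Estimates on the diffusion

Let $\gamma_{x,y}=h_{x,y}*h_{y,x}$ be the density of the duration of a round trip between $x$ and $y$.

**Lemma 3.1.** *For $0<x<y<b$ and all $t$,*
$$q_t(x,y)\le\frac1{m[x,y]},\qquad\gamma_{x,y}(t)\le\frac2{(y-x)^2}.$$

**Proof.** For the first bound we may assume that $R$ is reflected at a point of $(y,b)$, since the reflected kernel dominates the killed one. The Karlin–McGregor inequality [6] states that, for $a\ge x$ and $a'\le y$,
$$q_t(x,y)\,q_t(a,a')\le q_t(x,a')\,q_t(a,y).$$
Integrate against $m(da)m(da')$. The right side gives at most $1$. By invariance of $m$, the integral of $q_t(a,a')$ is at least $m[0,y]-m[0,x]$. This proves the first bound.

Decomposing at the last visit to $y$ before $T_x$ gives $h_{y,x}\le q(y,y)*\pi$, where $\pi$ is a measure of mass $1/r[x,y]$. Thus $\gamma_{x,y}\le q(x,y)*\pi$, and we conclude by (5). $\square$

We call $F$ a *factor* of $G$ if $G=F*\pi$ for a positive measure $\pi$ on $\mathbf R_+$. We use three elementary facts.

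- Sums of independent exponential variables have log-concave densities.
- If $F$ is a positive log-concave factor of $G$, then $F/G$ is nonincreasing, because $F(t-s)/F(t)$ is nondecreasing in $t$.
- If $\lambda'\ge\lambda\ge0$, then $e^{-\lambda't}$ is a factor of $e^{-\lambda t}$.

**Lemma 3.2.** *1) For $0<x\le y<b$, let $U=h_x^\circ*h_{x,y}*h_y^\circ/(p(x)p(y))$ and $H=h_y*h_y$. Then $U(s)\int_0^sH\le H(s)$.*

*2) For $0\le x<y<b$, we have $h_{x,y}\ge\varphi_{-\lambda_1(y)}(x)\,h_y$.*

*3) If $x\le y$, $1\le y<b$, $t\ge16y$ and $0\le s\le t/2$, then $q_{t-s}(x,y)\ge e^{-Csy/t}q_t(x,y)$.*

**Proof.** 1) By (7), the Laplace transform of $h_x^\circ*h_{x,y}/p(x)$ is
$$\prod_n\frac{1+z/\lambda_n(x)}{(1+z/\lambda_n^\circ(x))(1+z/\lambda_n(y))}.$$
Since $\lambda_n(y)\le\lambda_n(x)\le\lambda_n^\circ(x)$, the $n$-th term is a convex combination of $(1+z/\lambda_n^\circ(x))^{-1}$ and $(1+z/\lambda_n(y))^{-1}$. So $U$ is a mixture of log-concave factors of $H$, and $U/H$ is nonincreasing. The claim follows from $\int U=1$.

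2) By (7), $h_{x,y}$ is a mixture of the laws obtained by deleting some terms from a sum of independent exponential variables with rates $\lambda_n(y)$. Hence $h_{x,y}/h_y$ is nonincreasing. As $z\downarrow-\lambda_1(y)$ we have $\hat h_y(z)\to\infty$. The limit of $h_{x,y}/h_y$ at infinity is therefore the limit of $\hat h_{x,y}(z)/\hat h_y(z)=\varphi_z(x)$.

3) Since $q(x,y)=h_{x,y}*q(y,y)$, it suffices to treat a convolution $F$ of one function $e^{-\lambda t}$, $\lambda\ge0$, with some of the exponential densities of rates $\lambda_n(y)$.

By (1) and comparison with the radial Laplacian in a disc, $\lambda_n(y)\ge n^2/y^2-C_0$. With $n_0=\lceil\sqrt{2C_0}\,y\rceil$, this gives $\sum_{n>n_0}1/\lambda_n(y)\le2y$. Let $\pi$ be the convolution of the densities with $n>n_0$ that occur in $F$. Then $\pi[0,4y]\ge1/2$.

The function $G=t^{n_0}*\pi$ is log-concave and has $F$ as a factor. Also $G(t)\le t^{n_0}$ and $G(t/2)\ge\frac12(t/4)^{n_0}$. Hence
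$$\frac{F(t-s)}{F(t)}\ge\frac{G(t-s)}{G(t)}\ge\Big(\frac{G(t/2)}{G(t)}\Big)^{2s/t}\ge(2\cdot4^{n_0})^{-2s/t}.\qquad\square$$

**Corollary 3.** *Suppose $b=\infty$. For all $S,A>0$ there is $B>S$ with the following property. If $l\le A$ and $\tau\ge B(1+y)$, the law of the bridge of $R$ from $l$ to $y$ of duration $\tau$ is at least $\frac12\mathbf P_l$ on the events prior to $S\wedge T_A$.*

**Proof.** The density of the bridge is of the form $q_{\tau-s}(x,y)/q_\tau(l,y)$, with $s\le S$ and $x\le A$. It suffices to show that its lower limit is at least $1$ along any sequence with $\tau/(1+y)\to\infty$.

For bounded $y$, this is (6). If $y\to\infty$, then $\varphi_{-\lambda_1(y)}\to1$ uniformly on $[0,A]$. Parts 2) and 3) of Lemma 3.2 give
$$q_{\tau-s}(x,y)\ge(1-o(1))\,q_{\tau-s}(0,y)=(1-o(1))\,(h_l*q(l,y))(\tau-s)\ge(1-o(1))\,q_\tau(l,y),$$
where we used the tightness of the laws $h_l$, $l\le A$. $\square$

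**Lemma 3.3.** *Suppose $b=\infty$. For $0<z\le1$, $a\ge1$ and $M\ge a+2$,*
$$\mathbf n_a\Big[\exp\int(\kappa-V-z)(\omega_s)\,ds\;;\ \max\omega\ge M\Big]\le\frac Cz\,e^{-c\sqrt z\,(M-a)}.$$

**Proof.** Cut the excursion at its first and last visits to $a'=a+\delta$, where $\delta\le1$ is a small constant. The two outer pieces have bounded weight, because $\kappa-V$ is bounded above on $[1,\infty)$. By conjugation and the strong Markov property, the weight of the middle piece is at most
$$\hat\gamma_{a',M}(z)\;a'u(a')^2\,\hat q_z(a',a').$$

From (1) and $\mathcal E\ge0$ we get
$$\mathcal E(g)+z\int lg^2\ge cz\int l(g'^2+g^2)\ge cz\,a'g(a')^2 .$$
By the variational formula for the Green function, $a'u(a')^2\hat q_z(a',a')\le C/z$.

Finally, $\hat\gamma_{x,y}(z)$ is multiplicative over adjacent intervals. By Lemma 3.1 it is at most $1/2$ when $y-x=2/\sqrt z$. $\square$

## 4. The case $\mathcal J<\infty$

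We assume $\mathcal J<\infty$ throughout this section.

**Proposition 4.1.** *As $t\to\infty$, $Z_t\sim2N^2q_t(0,0)$.*

**Proof.** Let $Z_t(y,y')$ be the mass that (10) gives to $\{l\in[2y,4y),\ l'\in[2y',4y')\}$. The main step is the following bound, uniform in $t$:
$$Z_t(y,y')\le C\,(yy')^{3/2}\,\bar p(y)\,\bar p(y')\,q_t(0,0). \tag{11}$$
By symmetry we take $y\le y'$, and we may assume $2y'<b$.

Decomposing at the killing time gives
$$\int q^\circ(x,l)*q(l,l')\,\kappa(l)\,m(dl)\le q(x,l'). \tag{12}$$
Write $l^{-1/2}=2l^{3/2}\kappa(l)$. Apply (8) and (12) at level $y$ for the variable $l$, and at level $2y'$ for the variable $l'$. Since $h^\circ_{2y'}\le h^\circ_{y'}*h_{y',2y'}$, we obtain $Z_t(y,y')\le C(yy')^{3/2}D(t)$, where
$$D=h_y^\circ*h_{y'}^\circ*\gamma_{y',2y'}*q(y',y)\ \le\ h_y^\circ*h^\circ_{y'}*q(y',y). \tag{13}$$
Let $U$ and $H$ be the densities of Lemma 3.2 for the pair $(y,y')$.

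*First case: $\int_0^tH\ge3/4$.* Let $s_0$ be the median of $H$, and write $g=q(y',y')$, which is decreasing. By (13), $D\le p(y)p(y')\,U*g$. By Lemma 3.2, $U\le2H$ on $[s_0,\infty)$. Therefore
$$U*g(t)\le g(t-s_0)+2H*g(t)\le6\,H*g(t)\le6\,q_t(0,0).$$
The last inequality holds because $H*g$ is the part of $q(0,0)$ coming from paths that reach $y'$.

*Second case: $\int_0^tH<3/4$.* Then $\mathbf P_0(T_{y'}>t/2)\ge1/8$, and Cauchy–Schwarz gives
$$q_t(0,0)=\int q_{t/2}(0,l)^2\,m(dl)\ge\frac1{64\,m[0,y']}.$$
So it suffices to prove $D\le C\bar p(y)p(y')/m[0,y']$. If $m[y,y']\ge m[0,y]$, this follows from (13) and Lemma 3.1.

Otherwise $m[0,y']\le2m[0,y]$. The function $\gamma_{y',2y'}$ has mass at most $1$ and is bounded by $2/y^2$. Since $q(y',y)=h_{y',y}*q(y,y)$ and $q(y,y)$ decreases,
$$D\le p(y)p(y')\,\frac2{y^2}\int_0^{y^2/2}q_s(y,y)\,ds\le C\,p(y)p(y')\,y^{-2}\,\hat q_{1/y^2}(y,y).$$
With infima over test functions such that $g(y)=1$, we have
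$$\frac1{\hat q_{1/y^2}(y,y)}=\inf\int(2g'^2+y^{-2}g^2)\,dm,\qquad\frac{p(y)}{k(y)}=\inf\int(2g'^2+\kappa g^2)\,dm .$$
Replacing $g(l)$ by $g(l)\min(l/y,1)$ shows that the second infimum is at most five times the first. Hence $D\le Cp(y')k(y)/y^2$, which completes the proof of (11).

We now pass to the limit. Fix $y<b$, and put $K(l,s)=\kappa(l)\,(h^\circ_y*q^\circ(y,l))(s)$. By Lemma 2, killing is certain, so $K$ has integral $p(y)$ against $m(dl)\,ds$. By (6), the function
$$K(l,s)\,K(l',s')\,q_{t-s-s'}(l,l')/q_t(0,0)$$
converges pointwise to $K(l,s)K(l',s')$.

By (12), its integral is at most $(h_y^\circ*h_y^\circ*q(y,y))(t)/q_t(0,0)$. This tends to $p(y)^2$, by (6) and the exponential decay of $h^\circ_y*h_y^\circ$. By Scheffé's lemma, the convergence holds in $L^1$.

Multiply by the bounded function $4(ll')^{3/2}\mathbf 1_{y\le l,l'\le A}$. We find that the mass of $\{y\le l,l'\le A\}$ under (10), divided by $q_t(0,0)$, tends to $\nu([y,A]\times\mathbf R_+)^2$. By (11) and Lemma 2, the remaining mass divided by $q_t(0,0)$ tends to $0$ as $y\to0$ and $A\to\infty$, uniformly in $t$. $\square$

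**Proposition 4.2.** *The process $M_s^+=I_+(L_s^{X_s+\cdot})/N$ is a $\mathbf W$-martingale with mean one. Under the probability measure $\mathbf Q^+$ that it defines, $X_s\to+\infty$ almost surely. Moreover $X_s/s\to\theta$ if $\theta>0$, and $\liminf X_s/s=0$ if $\theta=0$.*

**Proof.** Let $Y_*$ be the diffusion $R$ indexed by $y=\int ds/R_s$, with initial law $uv\,dl/N$. By Lemma 2, it is defined for all $y\ge0$, and
$$\int_0^\infty Y_*^y\,dy=\int_0^\infty dy/Y_*^y=\infty. \tag{14}$$
It is the transform of BESQ(2) by the local martingale $\exp(-\int f(Y))\,u(Y)$. As $Y_*$ does not explode, this is a true martingale. In particular, $I_+$ does not depend on $c$.

Let $\mathcal W_+$ be the integral, against $dl$, of the law of Brownian motion run until its local time at $0$ equals $l$ and followed by a three-dimensional Bessel process. Its total local times have the law $\int dl\,\mathbf P(Y_{l,+}\in\cdot)$. Under $\mathcal W_+$, the pair formed by the path before $s$ and the increments after $s$ has the law $\mathbf W\otimes\mathcal W_+$; see [12, Sections 1.1–1.2]. Put
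$$\mathbf Q_c=N^{-1}\exp\Big(-\int_{-\infty}^cf(L_\infty^y)\,dy\Big)\,u(L^c_\infty)\cdot\mathcal W_+ .$$
This is a probability measure, under which $L_\infty$ has the law of $Y_*$ on $[0,c]$. For $\Lambda\in\mathcal F_s$ contained in $\{T_c>s\}$, we have $\mathbf Q_c(\Lambda)=\mathbf W[\mathbf 1_\Lambda M_s^+]$.

Let $g_a$ be the last passage time at $a\ge0$. Under $\mathcal W_+$, condition on the total local times up to level $a$. The local times above $a$ accumulated before and after $g_a$ are then independent BESQ(0) and BESQ(2) processes, started from $L^a_\infty$ and $0$. The Jacobi$(0,2)$ diffusion is absorbed at $0$ in a time with an exponential tail. So (4) gives, for $a<c\le c'$,
$$\mathbf Q_{c'}(g_a>T_c\mid L_\infty)\le C\exp\Big(-\frac1C\int_a^c\frac{dy}{L^y_\infty}\Big). \tag{15}$$

If $g_a\le T_c$, then $T_c\ge\int_0^aL^y_\infty\,dy$. By (14) and (15), $\mathbf Q_c(T_c\le s)\to0$ as $c\to\infty$. Hence $\mathbf W[\mathbf 1_\Lambda M_s^+]=\lim_c\mathbf Q_c(\Lambda)$ for all $\Lambda\in\mathcal F_s$. This proves that $M^+$ is a martingale with mean one.

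The measures $\mathbf Q^+$ and $\mathbf Q_c$ agree up to $T_c$. By (14) and (15), $X\to+\infty$ under $\mathbf Q^+$, and $\mathbf Q_c\to\mathbf Q^+$ in total variation for the path stopped at any fixed $g_a$. So under $\mathbf Q^+$, $L_\infty$ has the law of $Y_*$ on $\mathbf R_+$, and (15) holds conditionally on the local times up to level $c$.

The ergodic theorem gives $s^{-1}\int_0^sdt/R_t\to\theta$. This remains true for infinite $m$, since $1/l$ is locally $m$-integrable and vanishes at infinity. Equivalently,
$$c\Big/\int_{-\infty}^cL^y_\infty\,dy\longrightarrow\theta,\qquad\text{while}\qquad T_c\le\int_{-\infty}^cL_\infty^y\,dy\le g_c .$$
If $\theta=0$, then $X_{g_c}/g_c\to0$.

If $\theta>0$, Cauchy–Schwarz shows that $\int_n^{(1+\varepsilon)n}dy/L_\infty^y\ge\varepsilon\theta n/2$ for large $n$. By (15) and Borel–Cantelli, $g_n\le T_{(1+\varepsilon)n}$ eventually. So $T_c/c$ and $g_c/c$ both tend to $1/\theta$, and $X_s/s\to\theta$. $\square$

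## 5. The case $\mathcal J=\infty$

We now assume $\mathcal J=\infty$, so that $b=\infty$ and $\lambda_1^\circ(y)\to0$. We show that the local times near the origin become large and nearly constant, and that this forces a Brownian limit.

By (6), (10) and Fatou's lemma, $Z_t\ge c\,q_t(0,0)\ge e^{-t}$ for large $t$. Under $\mathbf W$, the range and the maximal local time have Gaussian tails on the scale $\sqrt t$. Hence $\mathbf W_t^f[e^{\max L_t}]\le e^{Ct}$, and Jensen's inequality gives, for large $t$,
$$\mathbf W_t^f[\max L_t]\le Ct. \tag{16}$$

Fix $K,\delta>0$ and $0<\varepsilon\le1/2$. Let $\mathcal B_x$ be the event that there is $y\in[-K,K]$ such that $L_t\ge\delta$ between $0$ and $y$, and
$$\max(L_t^0,L_t^y)\ge x,\qquad|\log(L_t^y/L_t^0)|\ge2\varepsilon .$$

**Proposition 5.1.** $\displaystyle\lim_{x\to\infty}\limsup_{t\to\infty}\mathbf W_t^f(\mathcal B_x)=0.$

**Proof.** Condition on $(R,\sigma')$. This fixes the local times and the endpoint, up to a common translation. By (9), the position of the starting point has density
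$$\sqrt{L_t^y}\,\psi(y)/\Psi,\qquad\psi(y)=\exp\Big|\int_y^{X_t}\frac{dz}{2L_t^z}\Big|,$$
where $\Psi$ is the normalizing constant.

Call an *$a$-hill* a component of $\{L_t>a\}$ on which $L_t$ reaches $e^\varepsilon a$, and call its endpoints its *feet*. On $\mathcal B_x$, let $M=\max(L^0_t,L_t^y)$. For every $a\in(e^{-2\varepsilon}M,e^{-\varepsilon}M)$, some foot of an $a$-hill lies between $0$ and $y$. Moreover $a\ge x/3$ and $L_t^0\le3a$.

For a given foot $e$, the starting points that are related to it in this way have conditional probability at most $2K\sqrt{3a}\,\exp(K/2\delta)\,\psi(e)/\Psi$. Integrating against $da/(\varepsilon a)$ gives
$$\mathbf W_t^f(\mathcal B_x)\le C_{K,\delta,\varepsilon}\;\mathbf W_t^f\Big[\frac1\Psi\int_{x/3}^\infty\frac{da}{\sqrt a}\sum_{\text{feet }e\text{ of }a\text{-hills}}\psi(e)\Big]. \tag{17}$$
Fix $A\ge1$ and take $x\ge3A$. Call a hill *long* if its width exceeds $A$, and *short* otherwise.

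*Long hills.* Inside a hill, $\psi$ varies by a factor at most $2$ over a distance $A$. So the two feet of a long hill contribute at most $\frac4A\int_{\rm hill}\psi$ to the sum. Since $\int_0^La^{-1/2}da=2\sqrt L$, long hills contribute at most $8/A$ to the expectation in (17).

*Short hills.* We remove the hill from $R$. Consider the triple formed by the shortened path $\tilde R$, the time $s$ of the cut, and the removed excursion $\omega$. Sum over the excursions above $a$, and integrate against $da\,\mathbf e_t(dR)$. By the compensation formula, the resulting measure on triples is
$$\mathbf e_{t-|\omega|}(d\tilde R)\;ds\;\mathbf n_{\tilde R_s}(d\omega),$$
where $|\omega|$ is the duration of $\omega$. Scaling again makes this valid for every $t$.

Let $\eta_a$ be the image under $\omega\mapsto|\omega|$ of $\exp(\int(\kappa-V)(\omega))\cdot\mathbf n_a$, restricted to short hills. Put
$$Z_t(da)=\mathbf W[\Gamma_t;\,L_t^0\in da],\qquad Z'_t(da)=\mathbf e_t\Big[\Gamma_t\int_0^tR_s^{-1/2}\mathbf 1_{R_s\in da}\,ds\Big].$$
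Removing a hill divides $\psi(e)$ by at most $\exp\int\kappa(\omega)$. So, by (9), the contribution of short hills to the expectation in (17) is at most
$$\frac2{Z_t}\iint_{a\ge x/3}\eta_a(ds)\,\big(Z_{t-s}(da)+s\,Z'_{t-s}(da)\big). \tag{18}$$
The two terms correspond to $\sigma'$ lying outside and inside the hill.

By (10), the density of $Z_t(da)$, as a function of $t$, has $k_a$ as a factor. The same holds for $Z_t'(da)=a^{-1/2}(k_a*k_a)(t)\,m(da)$. By (7) and (8), $e^{-\lambda_1^\circ(a)t}$ is a factor of $k_a$. Hence
$$Z_{t-s}(da)\le e^{\lambda_1^\circ(a)s}Z_t(da), \tag{19}$$
and likewise for $Z'$.

By (9), the total mass of $Z_t'$ is at most $Z_t\,\mathbf W_t^f[(\int_0^tR_s^{-1/2}ds)^{-1}]$. By (16), this is at most $Z_t$ for large $t$. So (18) is bounded by
$$2\sup_{a\ge x/3}\int(1+s)\,e^{\lambda_1^\circ(a)s}\,\eta_a(ds).$$

Let $M=2^je^\varepsilon a$ with $j\ge0$, so that $M-a\ge\varepsilon M/2$. A short hill with maximum in $[M,2M]$ has duration at most $2AM$. If $a$ is large and $\lambda_1^\circ(a)\le z\le1$, Lemma 3.3 bounds the last integral by
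$$\frac Cz\sum_M(1+2AM)\exp\big(4zAM-c\sqrt z\,\varepsilon M/2\big).$$
Choose $z$ so small that $4zA<c\sqrt z\,\varepsilon/2$. The sum then tends to $0$ as $a\to\infty$. We conclude by letting $t$, then $x$, then $A$ tend to infinity. $\square$

**Proposition 5.2.** *Under $\mathbf W_t^f$, $L_t^0\to\infty$ in probability.*

**Proof.** By symmetry we work under $\mathbf W_t^+=\mathbf W_t^f(\cdot\mid X_t>0)$. Write $l=R_\sigma$, $l'=R_{\sigma'}$ and $\tau=\sigma'-\sigma$, and fix $l_0>0$. Given $(R,\sigma')$, the density of $\sigma$ on $(0,\sigma')$ is proportional to
$$R_s^{-1/2}\exp\int_s^{\sigma'}\kappa(R). \tag{20}$$

*Step 1.* Let $G_B=\{\tau\ge B(1+l')\}$. We claim that, for every $B$,
$$\mathbf W_t^+(l\le l_0,\ G_B^c)\to0. \tag{21}$$
Apply Proposition 5.1 to the time-reversed path, with $\delta=1$, $e^{2\varepsilon}=2$ and $K=4B$. Take $x>\max(2,2l_0)$. If $l'\ge x$ and the reversed event $\mathcal B_x$ fails, then $L_t>l'/2>l_0$ within distance $4B$ of $X_t$. On $\{l\le l_0\}$, this forces $\tau\ge2Bl'$, so $G_B$ holds.

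If $l'\le x$ and $G_B$ fails, then $\tau$ is bounded, so $\sigma\ge t/3$ or $t-\sigma'\ge t/3$ for large $t$. By symmetry it suffices to bound $\mathbf W^+_t(l\le x,\ \sigma\ge t/3)$.

Normalize the exponential in (20) to equal $1$ at $s=t/3$. The mass of $[0,t/3]$ is then at least $t/(3\sqrt{\max R})$. Since $R^{-1/2}=2R^{3/2}\kappa(R)$, the mass of $\{s\ge t/3:R_s\le x\}$ is at most $2x^{3/2}$. By (16), the probability tends to $0$. This proves (21).

*Step 2.* Put
$$\alpha(s_1,s_2)=\int_{s_1}^{s_2}R_s^{-1/2}\exp\Big(-\int_{s_1}^s\kappa(R)\Big)ds .$$
For $y\le l_0$, let
$$\chi(s)=\int_0^sR^{-1/2}\mathbf 1_{y/2<R\le y},\qquad\mathcal A_y=\{y/2<l\le y,\ \chi(\sigma)\le2y^{3/2}\}.$$
Condition on $(R,\sigma')$ and on $y/2<l\le y$. By (20), $\chi(\sigma)$ is stochastically dominated by an exponential variable of mean $2y^{3/2}$. Hence
$$\mathbf W_t^+(y/2<l\le y)\le2\,\mathbf W_t^+(\mathcal A_y).$$
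Using (20) again, exchange the roles of $\sigma$ and of the integration variable in $\alpha$. This gives
$$\mathbf W_t^+[\mathbf 1_{\mathcal A_y}\,\alpha(\sigma,\sigma')]=\mathbf W_t^+\Big[\int_0^\sigma\mathbf 1_{\chi(s)\le2y^{3/2}}\,d\chi(s)\Big]\le2y^{3/2}. \tag{22}$$

For $S>0$ and $A>l_0$, let $\beta=\mathbf E_{l_0}[\alpha(0,S\wedge T_A)]$. By (8), $h^\circ_{l,l_0}[0,1]\ge h^\circ_{l_0}[0,1]/p(l)\ge c\sqrt l$ for $l\le l_0$. Therefore
$$\mathbf E_l[\alpha(0,(S+1)\wedge T_A)]\ge c\beta\sqrt l .$$
The event $\mathcal A_y$ depends only on the first piece of $R$. So Corollary 3 and (22) give $\mathbf W_t^+(\mathcal A_y\cap G_B)\le Cy/\beta$, for a suitable $B$ independent of $y$. Summing over $y=2^{-j}y_0$, $j\ge0$, and using (21), we obtain
$$\limsup_t\mathbf W_t^+(l\le y_0)\le Cy_0/\beta\qquad(y_0\le l_0), \tag{23}$$
where $C$ depends only on $f$ and $l_0$.

As $S,A\to\infty$, $\beta$ increases to $\int\hat q^\circ_0(l_0,l)\,l^{-1/2}m(dl)$. By (8), this is infinite exactly when $N=\infty$. In that case the proof is complete.

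*Step 3.* Suppose $N<\infty$. By Lemma 2, $p(\infty)>0$. So, with positive $\mathbf P_{l_0}$-probability, the integral of $\kappa(R)$ over the lifetime is finite, and $R\to\infty$. Since $\beta$ stays bounded, $\int R^{-1/2}$ is almost surely finite on this event, and so is $\int1/R$.

Thus, for each $y_0\in(0,l_0)$, there are $K,\delta,c>0$ such that
$$\mathbf P_l\Big(\inf R\ge\delta,\ \int ds/R_s\le K\Big)\ge c\qquad(y_0\le l\le l_0).$$
On this event, every level $x$ is reached within spatial distance $K$. For $x\ge2l_0$, choose $S$ such that $\mathbf P_l(T_x>S)\le c/2$ for these $l$. Corollary 3 gives, with $e^{2\varepsilon}=2$ and a suitable $B$,
$$\mathbf W_t^+(\mathcal B_x)\ge\tfrac c4\,\mathbf W_t^+(y_0\le l\le l_0,\ G_B).$$
By Proposition 5.1 and (21), $\mathbf W_t^+(y_0\le l\le l_0)\to0$. We conclude by letting $y_0\to0$ in (23). $\square$

The last ingredient does not involve $f$. Let $\Pi$ be the measure on finite paths obtained by running Brownian motion for a time distributed according to Lebesgue measure, and let $L$ denote the total local times. Paths are held constant after their lifetime.

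Call a sequence of probability measures $\mu_n$ *flat* if:

- each $\mu_n$ has a density with respect to $\Pi$ that depends only on $L$ and the endpoint;
- in $\mu_n$-probability, $L^0\to\infty$ and $L^y/L^0\to1$ locally uniformly in $y$.

**Lemma 5.** *Every flat sequence converges weakly to $\mathbf W$.*

**Proof.** Fix $c>0$. Under $\Pi$, on the event that $c$ is reached, the path before $T_c$ is Brownian, and the rest is an independent $\Pi$-path started from $c$.

Condition on the endpoint and on $L^c$, and read the local times of the two parts downwards from $c$. By the Ray–Knight theorem and (3), they are independent BESQ processes with piecewise constant dimensions. Apply (4) on each interval where the dimensions are constant. Given $L$ and the endpoint, we get
$$L_{T_c}^y=L^y\,\zeta\Big(\int_y^c\frac{dz}{L^z}\Big).$$
Here $\zeta$ is a Jacobi process started from $0$. Its parameter $\delta$ is $2$ for $y>0$ and $0$ for $y<0$, and $\delta'\in\{0,2\}$. The conditional law is the same under $\mu_n$.

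The process $L^c\zeta(\cdot/L^c)$ has generator
$$2x(1-x/L^c)\,\partial^2+(\delta-(\delta+\delta')x/L^c)\,\partial .$$
As $L^c\to\infty$, it converges to BESQ($\delta$). Its absorption time is tight, since for $\delta=0$ absorption from a small value is fast, uniformly in $L^c\ge2$.

By flatness, $L_{T_c}$ therefore converges in distribution to its Wiener law, for the uniform norm and with tight support. Hence $T_c=\int L^y_{T_c}dy$ also converges to its Wiener law. The same holds for $c<0$.

Let $T$ be the exit time of $(-c,c)$. Weight $\mu_n$ by uniformly bounded, nonnegative $\mathcal F_T$-measurable variables with means bounded below, and normalize. The laws of the increments after $T$ again form a flat sequence. Indeed, the first condition follows from the Markov property, and the second from the tightness of $\max L_T$.

For $\lambda>0$, let $a_\pm$ be subsequential limits of $\mu_n[e^{-\lambda T};X_T=\pm c]$. Apply the convergence of hitting times to the original path and to the path after $T$. This gives
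$$e^{-c\sqrt{2\lambda}}=a_\pm+a_\mp\,e^{-2c\sqrt{2\lambda}},$$
so $a_\pm=1/(2\cosh(c\sqrt{2\lambda}))$. Thus $(T,X_T)$ converges to its Wiener law.

Iterating, the successive steps of size $c$ and their durations converge jointly to those of Brownian motion. The path stays within distance $c$ of the corresponding step function, and $c$ is arbitrary. $\square$

## 6. Proof of the main Theorem

*Part 1).* Let $t_n\to\infty$. Apply to the path on $[0,t_n]$, under $\mathbf W^f_{t_n}$, a Brownian scaling by an independent factor uniform on $[1,1+1/n]$. Since the lifetime equals $\int L$, the resulting law has a density with respect to $\Pi$ that depends only on $L$.

By Propositions 5.1 and 5.2, these laws form a flat sequence. The scaling factor tends to $1$, so Lemma 5 gives $\mathbf W_{t_n}^f\to\mathbf W$.

Put $Z_t[\ell]=\mathbf W[\exp(-\int f(\ell^y+L_t^y)\,dy)]$. By the Markov property, the density of $\mathbf W_t^f$ on $\mathcal F_s$ is
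$$M_s^{(t)}=Z_{t-s}[L_s^{X_s+\cdot}]/Z_t .$$
Under (2), it is at most $e^{C(s+\Delta_s)}Z_{t-s}/Z_t$, where $\Delta_s$ is the length of the range at time $s$. By Proposition 5.2 and (19), $Z_{t-s}\le2e^{\lambda_1^\circ(1)s}Z_t$ for large $t$. So the densities are uniformly integrable, and weak convergence extends to all events of $\mathcal F_s$.

*Part 2).* Let $\ell$ be supported in $(-c,c)$. Use the description in the proof of Proposition 2, and apply the strong Markov property to the middle piece at the spatial position $c$. The contribution of $\{X_t>c\}$ to $Z_t[\ell]$ is
$$\int dl\;\mathbf E\Big[e^{-\int_{-\infty}^cf(\ell^y+Y^y_{l,+})dy}\,u(Y_{l,+}^c)\int\nu(dl',ds')\,q_{t-S-s'}(Y^c_{l,+},l')\Big],$$
where $S=\int_{-\infty}^cY_{l,+}^y\,dy$, and $q$ vanishes at negative times. The event $\{X_t<-c\}$ is symmetric. By (6) and Fatou's lemma,
$$\liminf_t\frac{Z_{t-s}[\ell]}{q_t(0,0)}\ge N\,\big(I_+(\ell)+I_-(\ell)\big).$$

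Proposition 4.1 now gives $\liminf_tM_s^{(t)}\ge M_s$, and Proposition 4.2 gives $\mathbf W[M_s]=1$. Hence $M_s^{(t)}\to M_s$ in $L^1(\mathbf W)$. The limit measure is the half-sum of $\mathbf Q^+$ and its reflection.

*Part 3).* This follows from Lemma 2 and Proposition 4.2 when $\mathcal J<\infty$, and from part 1) when $\mathcal J=\infty$. $\square$

## 7. Examples

**I) First example** (repulsive and superlinear interactions)

If $b<\infty$ or $f(l)/l\to\infty$, the spectrum is discrete, so the limit is ballistic. This covers non-convex interactions such as $l^3-\beta l^2$, for every $\beta$.

For $f=\beta l^2$ we recover the measure of [11], together with an almost sure law of large numbers. For the constraint $\max L_t<1$ we recover the limit of [9]. In that case $u(l)=J_0(j_0l)$, where $j_0$ is the first zero of the Bessel function $J_0$, and
$$\theta=\frac{2}{J_1(j_0)^2}\int_0^1J_0(j_0l)^2\,dl .$$

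No growth is needed if $f(l)/l$ is nondecreasing and not constant. Suppose that it has a finite limit $V_\infty$, which is then the bottom of the essential spectrum. Logarithmic cutoffs equal to $1$ on a given interval $[0,A]$ have arbitrarily small energy $\int lg'^2$. So the bottom of the spectrum lies strictly below $V_\infty$ and is an eigenvalue. In particular, *every admissible convex nonlinear $f$ has a ballistic limit.*

**II) Second example** (attractive interactions)

Let $f\ge0$ with $f(l)/l\to0$. Then $\rho=0$ and $u'\ge0$, so $(lu)''\ge\frac V2\,lu$. By comparison, $lu\ge w$. Hence $\mathcal J=\infty$ and the limit is $\mathbf W$.

This applies to $f=\beta\mathbf 1_{l>0}$ and to $f=\beta l^\alpha$, with $\beta>0$ and $0<\alpha<1$. Both satisfy (2).

**III) Third example** (a discontinuous transition)

Let $f(l)=1-\beta\mathbf 1_{l\le1}$ for $l>0$, and put
$$\beta_c=\inf_g\frac{\int(2lg'^2+g^2)}{\int_0^1g^2}.$$
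For $\beta>\beta_c$, the bottom of the spectrum is a negative eigenvalue.

For $\beta\le\beta_c$ we have $\rho=0$. On $(1,\infty)$, $u$ is then a combination of the modified Bessel functions $I_0(\sqrt{2l})$ and $K_0(\sqrt{2l})$, and $w=O(\sqrt l\,I_1(\sqrt{2l}))$. The infimum defining $\beta_c$ is attained, so the coefficient of $I_0$ vanishes exactly at $\beta=\beta_c$.

Therefore the limit is $\mathbf W$ for $\beta<\beta_c$, and it is ballistic for $\beta\ge\beta_c$. The speed is positive at the critical point itself.

**IV) Fourth example** (an intermediate phase)

For $\alpha>0$, take the bounded smooth function
$$f(l)=\frac{2\alpha l\,(\alpha l^2-2)}{(1+l^2)^2}.$$
The function $u=(1+l^2)^{-\alpha/2}$ is a positive solution of $2(lu')'=fu$, and $V\to0$. Hence $\rho=0$.

We have $w''=(\alpha^2l^{-2}+O(l^{-4}))\,w$ and $\int^\infty w^{-2}<\infty$. So $w$ is of order $l^{1/2+\sqrt{1/4+\alpha^2}}$ at infinity. The two integral tests give:

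| Parameter | Limit measure |
|---|---|
| $\alpha\le2/3$ | Wiener measure |
| $2/3<\alpha\le1$ | transient, not ballistic |
| $\alpha>1$ | ballistic |

All three alternatives of the Theorem therefore occur, even for bounded smooth interactions.

**Remark 7.** The lower bound in Definition 1 excludes superlinear attraction, such as $f(l)=-l^2$, for which $\rho=-\infty$. Our method does not apply to that case.

## References

[1] I. Benjamini, N. Berestycki, Random paths with bounded local time, *J. Eur. Math. Soc.* 12 (2010).

[2] P. Biane, M. Yor, Sur la loi des temps locaux browniens pris en un temps exponentiel, *Séminaire de Probabilités XXII* (1988).

[3] F. Caravenna, F. den Hollander, N. Pétrélis, J. Poisat, Annealed scaling for a charged polymer, arXiv:1509.02204.

[4] R. van der Hofstad, F. den Hollander, W. König, Central limit theorem for the Edwards model, *Ann. Probab.* 25 (1997).

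[5] K. Itô, H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer (1965).

[6] S. Karlin, J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959).

[7] J. T. Kent, Eigenvalue expansions for diffusion hitting times, *Z. Wahrsch. Verw. Gebiete* 52 (1980).

[8] C. Leuridan, Le théorème de Ray–Knight à temps fixe, *Séminaire de Probabilités XXXII* (1998).

[9] E. Mottram, A universal exponent for Brownian entropic repulsion, arXiv:1411.6943.

[10] J. Najnudel, Penalizations of the Brownian motion with a functional of its local times, *Stochastic Process. Appl.* 118 (2008), 1407–1433.

[11] J. Najnudel, Construction of an Edwards' probability measure on $\mathcal C(\mathbf R_+,\mathbf R)$, *Ann. Probab.* 38 (2010), 2295–2321.

[12] J. Najnudel, B. Roynette, M. Yor, *A Global View of Brownian Penalisations*, MSJ Memoirs 19 (2009).

[13] B. Roynette, P. Vallois, M. Yor, Some penalisations of the Wiener measure, *Japan. J. Math.* 1 (2006), 263–290.

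[14] U. Schmock, Convergence of the normalized one-dimensional Wiener sausage path measures to a mixture of Brownian taboo processes, *Stochastics Stochastics Rep.* 29 (1990), 171–183.

[15] J. Warren, M. Yor, The Brownian burglar: conditioning Brownian motion by its local time process, *Séminaire de Probabilités XXXII* (1998).

[16] J. Westwater, On Edwards' model for polymer chains, in *Trends and Developments in the Eighties*, World Scientific (1985).
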